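\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,esint}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\BE}{BE}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}

\begin{document}
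\title{From local Ricci bounds to RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the finite dimensional RCD theory is local. On a possibly incomplete, infinitesimally Hilbertian length space, the local curvature-dimension condition is equivalent to the local Bochner inequality together with the Sobolev-to-Lipschitz property. Under either condition, every ball lying well inside the space is isometric to a ball in a complete RCD space with controlled constants. Hence such spaces are rectifiable, have constant dimension and do not branch. This gives the local structure theory asked for by Honda and Sun.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Motivation and background}
The $\RCD(K,N)$ condition says, synthetically, that the Ricci curvature is at least $K$ and the dimension is at most $N$. It can be formulated through optimal transport or through the Bochner inequality, and the two formulations agree \cite{AGS15,EKS,AMS19,CM}. Spaces satisfying it are rectifiable, have a well-defined dimension and have non-branching geodesics \cite{MN,KM,BrS,De}.

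These results concern complete spaces, and completeness enters their proofs through the heat flow. In practice a Ricci bound is often available only on an open set: a ball, a covering of a ball, the regular part of a singular space, or a limit of such sets. Restricting to a small closed neighborhood does not help, because the neighborhood would have to be convex.

Honda and Sun \cite{HS} raised the problem of characterizing RCD spaces locally. They solved it for almost smooth spaces in terms of volume doubling, a Poincar\'e inequality and a quantitative Lipschitz estimate for harmonic functions (QL). Their first open problem \cite[Question 7.1]{HS} concerns an open set with a local Bochner inequality, the Sobolev-to-Lipschitz property and local versions of these three assumptions. It asks whether such a set has the structure theory of an RCD space and, for instance, whether it is locally isometric to an $\RCD(K,N)$ space.

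The closest later work known to us is by Ambrosio, Nobili, Renzi and Vitillaro \cite{ANRV}, who start from optimal transport. They prove that their local condition is stable and locally essentially non-branching, that its tangent cones are $\RCD(0,N)$, and that almost every point has some Euclidean tangent cone. To our knowledge, the relation between these two local theories was open. So were rectifiability, constancy of the dimension and non-branching in each of them. We settle these points here.

\subsection{Three local conditions}
Fix $K\in\R$ and $N\in(1,\infty)$, and put $K^-=\max\{-K,0\}$. A \emph{local space} $(U,\dist,\m)$ is a locally compact separable length space, not a point and \emph{not necessarily complete}, with a Radon measure of full support, which is infinitesimally Hilbertian. A component of a locally compact open subset of an infinitesimally Hilbertian length space is an example, once it is given its induced length distance.

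We write $\Gamma(f,g)=\langle\nabla f,\nabla g\rangle$ and $\Gamma(f)=|\nabla f|^2$. We say that $U$ has the \emph{Sobolev-to-Lipschitz property} (SL) if every local Sobolev function on an open set with $|\nabla f|\le1$ has a locally $1$-Lipschitz representative. We say that $U$ is \emph{locally PI} if each point has a neighborhood in which volume doubling and a $(1,2)$-Poincar\'e inequality hold. The constants may depend on the point.

\begin{definition}[Local curvature-dimension condition]
$U$ is \emph{locally $\CD^*(K,N)$} if each point is the center of a ball $B$ with the following property. For all probability measures $\mu_0=\varrho_0\m$, $\mu_1=\varrho_1\m$ supported in $\bar B$, there are an optimal coupling $q$ and a $W_2$-geodesic $(\mu_s)$ in $U$ such that
\begin{equation}\label{eq:cd}
\int\varrho_s^{1-\frac1{N'}}\di\m\ge\int\Big(\sigma^{(1-s)}_{K,N'}(\theta)\varrho_0(x)^{-\frac1{N'}}+\sigma^{(s)}_{K,N'}(\theta)\varrho_1(y)^{-\frac1{N'}}\Big)\di q(x,y)
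\end{equation}
for all $s\in[0,1]$ and $N'\ge N$. Here $\theta=\dist(x,y)$, $\varrho_s$ is the density of the absolutely continuous part of $\mu_s$, and $\sigma^{(s)}_{K,N}(\theta)=\sin(s\theta\sqrt{K/N})/\sin(\theta\sqrt{K/N})$, read as usual when $K\le0$.
\end{definition}
This is the reduced condition of \cite{BS}. The spaces of \cite{ANRV}, with finite dimension bounds and full support, satisfy it on every relatively compact open set for some $K,N$.

For an open set $O$, let $\mathcal B(O)$ be the set of $f\in D_\loc(\Delta,O)$ with $f,\Delta f\in L^\infty_\loc(O)$. If moreover $\Gamma(f)\in H^{1,2}_\loc(O)$, we define for $\varphi\in\Lip_c(O)$
\[
\Gamma_2(f)[\varphi]:=\int\Big(-\frac12\Gamma(\Gamma(f),\varphi)+\Delta f\,\Gamma(f,\varphi)+(\Delta f)^2\varphi\Big)\di\m .
\]
When $\Delta f\in H^{1,2}_\loc$, this is the weak form of $\frac12\Delta\Gamma(f)-\Gamma(f,\Delta f)$.

\begin{definition}[Weak Bochner inequality]
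Let $k$ be a bounded Borel function. A function $f\in\mathcal B(O)$ \emph{satisfies $\mathrm B(k,N)$} if $\Gamma(f)\in H^{1,2}_\loc(O)$ and
\[
\Gamma_2(f)\ge\Big(k\Gamma(f)+\frac{(\Delta f)^2}N\Big)\m
\]
on nonnegative $\varphi\in\Lip_c(O)$. We say that $U$ satisfies $\mathrm B(K,N)$ if every $f\in\mathcal B(O)$ does, for every open $O\subset U$.
\end{definition}

\begin{definition}[Locally BE space, \cite{HS}]
$U$ is \emph{locally $\BE(K,N)$} if
\begin{equation}\label{eq:be}
\frac12\int\Gamma(f)\Delta\varphi\di\m\ge\int\varphi\Big(\frac{(\Delta f)^2}N+\Gamma(f,\Delta f)+K\Gamma(f)\Big)\di\m
\end{equation}
for all $f$ with $f,\Delta f\in H^{1,2}(U)$ and all compactly supported $\varphi\ge0$ in $D(\Delta)$ with $\varphi,\Delta\varphi\in L^\infty$.
\end{definition}

\subsection{Main results}
\begin{theorem}[Equivalence of the local conditions]\label{thm:equiv}
For a local space $U$ the following are equivalent.
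\begin{enumerate}
\item $U$ is locally $\CD^*(K,N)$.
\item $U$ has the SL and satisfies $\mathrm B(K,N)$.
\item $U$ has the SL, is locally PI and is locally $\BE(K,N)$.
\end{enumerate}
\end{theorem}
In this case we say that $U$ \emph{has the local bound $(K,N)$}. Condition (2) assumes neither doubling nor a Poincar\'e inequality. Condition (3) is the hypothesis of \cite[Question 7.1]{HS} without the QL and without uniform constants.

\begin{theorem}[Extension to a complete RCD space]\label{thm:ext}
Let $U$ have the local bound $(K,N)$. Let $A\subset U$ be compact and connected, and let $r>0$ be such that $\{\dist(\cdot,A)\le2r\}$ is compact. Put $\Theta=r^{-2}+K^-$. Then there are an open set $Y\supset A$ and a Lipschitz function $\rho:Y\to(0,1]$, equal to $1$ near $A$, with the following properties.
\begin{enumerate}
\item With the length element $\rho^{-1}|\dot\gamma|$ and the measure $\rho^{-2}\m$, the space $Y$ is a complete $\RCD(K',N')$ space for every $N'>N$, where $K'=-C(N,N')\Theta$.
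\item For any circle $S$, the space $Y\times S$ with the length element and the measure
\[
\big(\rho^{-2}|\dot\gamma|^2+\rho^{2(N-2)}\dot t^{\,2}\big)^{1/2},\qquad\rho^{-2}\m\otimes\mathrm dt
\]
is a complete $\RCD(-C(N)\Theta,N+1)$ space. It is non-collapsed if $\m=\mathcal H^N$.
\end{enumerate}
In particular, if $\bar B_{4r}(x)$ is compact, then $B_r(x)$ is isometric, as a metric measure space, to a ball of radius $r$ in an $\RCD(K',N')$ space.
\end{theorem}
So every local theorem about finite dimensional RCD spaces holds for $U$. By (2), the non-collapsed theory of \cite{DG} applies to $U\times S$ when $\m=\mathcal H^N$. We record the main consequences.

\begin{corollary}[Structure theory]\label{cor:str}
Let $U$ have the local bound $(K,N)$.
\begin{enumerate}
\item There is an integer $n\in[1,N]$ such that $\R^n$ is the only tangent cone at $\m$-a.e.\ point.
\item For each $\ep>0$, almost all of $U$ is covered by countably many Borel sets that are $(1+\ep)$-bi-Lipschitz to subsets of $\R^n$ and on which $\m\ll\mathcal H^n$.
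\item Geodesics of $U$ do not branch, and $U$ is semi-locally simply connected.
\end{enumerate}
\end{corollary}

\begin{corollary}[Local-to-Global]\label{cor:ltg}
A complete local space with the local bound $(K,N)$ is an $\RCD(K,N)$ space.
\end{corollary}
Corollary \ref{cor:ltg} removes the QL and the uniformity of the PI constants from the local-to-global theorem of \cite{HS}. It answers \cite[Question 7.4]{HS} for locally PI spaces. It needs no volume growth assumption; on that assumption see also \cite{Pi}.

The results above give the structure theory requested in \cite[Question 7.1]{HS}. There is one limitation. Inside $U$ the constants $(K,N)$ are kept exactly, by Theorem \ref{thm:equiv}, but the complete space $Y$ has the worse constants $(K',N')$. We do not decide whether this loss can be avoided.

\subsection{Proof and organization}
The space $Y$ is obtained by sending the zero set of a cut-off function $\rho$ to infinity. Hochard \cite{Ho} did this for manifolds by a conformal change, which requires control of the Hessian of $\rho$. We use a time change instead. Its effect on the Bochner inequality involves only $|\nabla\rho|$ and $\Delta\rho$, as was found by Sturm \cite{St18} and Han--Sturm \cite{HSt}; see \cite{CMT} for another application. The circle in Theorem \ref{thm:ext} turns the resulting weight into a dimension, in the manner of Lott \cite{Lo}.

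The difficulty is that the non-smooth time change theorem of \cite{HSt} and the cut-off functions of \cite{AMS16,MN} both presuppose a global curvature bound. We construct $\rho$ from the equation $u-a^2\Delta u=\psi$, where $a$ is merely Lipschitz and vanishes outside a compact set. Because $a$ degenerates, a maximum principle for $|\nabla u|^2$ holds with no boundary term and no Sobolev inequality. The estimate is a resolvent version of that of Bakry--Ledoux \cite{BL}.

To pass from optimal transport to the Bochner inequality without a heat flow, we bound the Laplacian of the Hopf--Lax transform. This is the route of Zhang--Zhu \cite{ZZ} on Alexandrov spaces; on RCD spaces such bounds were derived from the heat flow in \cite{MS}. Here the bound comes directly from \eqref{eq:cd}. We regularize the transport target by one minimizing movement step \cite{JKO} and differentiate \eqref{eq:cd} at both ends, in the spirit of \cite{AGS14b}.

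Section \ref{sec:pre} contains preliminaries. Sections \ref{sec:cut} and \ref{sec:ext} prove Theorem \ref{thm:ext} under condition (2). Sections \ref{sec:cd} and \ref{sec:hs} derive (2) from (1) and from (3). Section \ref{sec:end} completes the proofs, and Section \ref{sec:open} lists open problems.

\section{Geometric analysis on local spaces}\label{sec:pre}
\subsection{Conventions}
Sobolev functions and Laplacians are defined locally, as in \cite[Section 2]{HS}. Integrals are with respect to $\m$ unless another measure is shown. We write $\lip f$ for the local slope. A nonnegative function in $H^{1,2}$ with compact support in $O$ is an $H^{1,2}$-limit of nonnegative functions in $\Lip_c(O)$, so it may be used as a test function in $\mathrm B(k,N)$.

If $U$ is open in a complete space with the usual Sobolev-to-Lipschitz property, then $U$ has the SL. To see this, apply the usual property to $\min\{(f-c)_+,(\delta-\dist(x,\cdot))_+\}$ for small $\delta$ and rational $c$.

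A complete local space is proper. It satisfies $\BE(k,N)$ if \eqref{eq:be} holds with $k$ in place of $K$, without the restriction on $\supp\varphi$. It is an $\RCD(K,N)$ space exactly when it satisfies $\BE(K,N)$, the SL and a bound $\m(B_s(x))\le Ce^{Cs^2}$ \cite{AGS15,EKS,AMS19,CM}. RCD spaces with $N<\infty$ are locally PI \cite{St06,Ra}, and functions with locally bounded Laplacian on them are locally Lipschitz \cite{Ji}.

\subsection{Locally PI spaces}
Near each point of a locally PI space the following standard facts hold \cite{Ch,BM,BB}.
\begin{enumerate}
\item[(P1)] $\m(B_\delta(z))\ge C^{-1}\delta^\kappa$ for some $\kappa>0$, and the maximal operator is of weak type $(1,1)$.
\item[(P2)] A Sobolev function with bounded gradient is locally Lipschitz. For Lipschitz $f$ we have $\lip f=|\nabla f|$ a.e.
\item[(P3)] Let $v\ge0$ satisfy $\Delta v\ge-\lambda v-b$ on $B_\delta(z)$, with constants $\lambda,b\ge0$. Then for each $p>0$
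\[
\sup_{B_{\delta/2}(z)}v\le C(p,\lambda)\Big(\Big(\fint_{B_\delta(z)}v^p\Big)^{1/p}+\delta^2b\Big).
\]
Functions with bounded Laplacian are continuous.
\item[(P4)] The first Dirichlet eigenvalue of a small ball $B_\delta(z)$ is at least $C^{-1}\delta^{-2}$.
\end{enumerate}

\subsection{An interpolation inequality}
The next lemma is a weighted local form of an estimate in \cite{AMS16}.
\begin{lemma}\label{lem:int}
Let $f\in\mathcal B(O)$ satisfy $\mathrm B(K,N)$ and let $0\le\eta\in\Lip_c(O)$. Suppose that $\eta$, $|\nabla\eta|$, $|f|$ and $\eta^2|\Delta f|$ are at most $M$ on $\supp\eta$. Then $G=\Gamma(f)$ satisfies
\[
\int\eta^4G^2+\int\eta^6\Gamma(G)\le C(M,K)\int\eta^2G .
\]
\end{lemma}
\begin{proof}
Call the three integrals $I,J,E$. They are finite. Testing $\mathrm B(K,N)$ with $\eta^6G$ gives
\[
J\le C(\sqrt{IJ}+\sqrt{EJ}+\sqrt{EI}+E+I),
\]
so $J\le C(I+E)$. With $G_j=\min\{G,j\}$, an integration by parts gives
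\[
\int\eta^4G_jG=-\int f\big(\eta^4G_j\Delta f+\Gamma(f,\eta^4G_j)\big)\le C(E+\sqrt{EJ}+\sqrt{EI}).
\]
Letting $j\to\infty$ we get $I\le C(E+\sqrt{EI})$. Hence $I+J\le CE$.
\end{proof}

\begin{lemma}[Globalization]\label{lem:glob}
Let $Z$ be a complete local space, $s>0$, and let $\mathcal D$ be a set of bounded functions that is dense in $H^{1,2}(Z)$. If $(1-s\Delta)^{-1}\psi$ satisfies $\mathrm B(k,N)$ for every $\psi\in\mathcal D$, then $Z$ satisfies $\BE(k,N)$.
\end{lemma}
\begin{proof}
For $f=(1-s\Delta)^{-1}\psi$, both $f$ and $\Delta f$ are bounded. Lemma \ref{lem:int} with $\eta=\min\{1,(R-\dist(x,\cdot))_+\}$ and $R\to\infty$ gives $\Gamma(f)\in H^{1,2}(Z)$. Therefore $\mathrm B(k,N)$ extends to all nonnegative $\varphi\in H^{1,2}(Z)$, and \eqref{eq:be} follows for this $f$. Finally, \eqref{eq:be} is preserved when $f$ and $\Delta f$ converge in $H^{1,2}(Z)$, so it holds for all $f$.
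\end{proof}

\begin{lemma}\label{lem:red}
Let $U$ be locally PI. If every function with Lipschitz Laplacian on an open set satisfies $\mathrm B(K,N)$, then $U$ satisfies $\mathrm B(K,N)$.
\end{lemma}
\begin{proof}
The claim is local. Take $f\in\mathcal B(O)$ and a small ball $B\Subset O$. Choose uniformly bounded Lipschitz functions $h_j\to\Delta f$ in $L^2(B)$, and solve $\Delta f_j=h_j$ with $f_j-f\in H^{1,2}_0(B)$. By (P4) and (P3), $f_j\to f$ in $H^{1,2}(B)$ and the $f_j$ are locally uniformly bounded. By Lemma \ref{lem:int}, $\Gamma(f_j)$ is bounded in $H^{1,2}_\loc(B)$, so it converges weakly there to $\Gamma(f)$. Hence $\mathrm B(K,N)$ passes to the limit.
\end{proof}

\section{Good cut-off functions}\label{sec:cut}
In this section and the next, $U$ has the SL and satisfies $\mathrm B(K,N)$.

Let $0\le a\in\Lip_c(U)$, and put $O=\{a>0\}$, $\ell=\Lip(a)$ and $\bar a=\sup a$. The closure in $L^2(O,a^{-2}\m)$ of the form $\int\Gamma(f)\di\m$ on $\Lip_c(O)$ is a Dirichlet form. Its generator $L$ acts as $a^2\Delta$, and its resolvents $R_s=(1-sL)^{-1}$ are sub-Markovian.

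\begin{proposition}[Degenerate resolvent estimate]\label{prop:res}
Assume $N\ell^2+K^-\bar a^2\le\frac1{16}$. For $\psi\in\Lip_c(O)$ with Lipschitz constant $\Lambda$, the function $u=R_1\psi$ satisfies
\[
\Gamma(u)\le2\Lambda^2,\qquad|u-\psi|\le3\sqrt N\,\bar a\Lambda .
\]
\end{proposition}
\begin{proof}
\textbf{Step 1}: \emph{A differential inequality.} We have $|u|\le\sup|\psi|$ and $\Delta u=a^{-2}(u-\psi)$, so $u\in\mathcal B(O)$ and $\Delta u\in H^{1,2}_\loc(O)$. For $G=\Gamma(u)$, the condition $\mathrm B(K,N)$ gives
\[
a^2\Delta G\ge\frac{2a^2}N(\Delta u)^2+2G-2\Gamma(u,\psi)-4a\Delta u\,\Gamma(a,u)+2Ka^2G .
\]
Now $2|\Gamma(u,\psi)|\le\frac12G+2\Lambda^2$ and $4a|\Delta u\,\Gamma(a,u)|\le\frac{a^2}N(\Delta u)^2+4N\ell^2G$. Thus
\begin{equation}\label{eq:sub}
a^2\Delta G\ge G+\frac{a^2}N(\Delta u)^2-2\Lambda^2 .
\end{equation}

\textbf{Step 2}: \emph{The maximum principle.} Let $h$ be bounded, with compact support in $O$ and $0\le h\le a^2(\Delta u)^2/N$. By \eqref{eq:sub}, the function $v=G+R_1h-2\Lambda^2$ satisfies $a^2\Delta v\ge v$. Testing with $\eta^2v_+$, where $\eta\in\Lip_c(O)$, gives
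\[
\int a^{-2}\eta^2v_+^2\le\int\Gamma(\eta)v_+^2 .
\]
Take $\eta=(a-\ep)_+^3$ and let $\ep\to0$. This yields $\int a^4v_+^2\le9\ell^2\int a^4v_+^2$. The integral is finite: $R_1h$ is bounded, $\m(O)<\infty$, and Lemma \ref{lem:int} with the cut-offs $(a-\ep)_+$ gives $\int a^4G^2<\infty$. Since $9\ell^2<1$, we conclude that
\begin{equation}\label{eq:max}
G+R_1h\le2\Lambda^2 .
\end{equation}
This proves the gradient bound.

\textbf{Step 3}: \emph{The distance to $\psi$.} For $0<s\le1$ put $u_s=R_s\psi$. Applying \eqref{eq:max} with $\sqrt s\,a$ in place of $a$ and using monotone convergence, we get
\[
R_s\big[(Lu_s)^2\big]\le2N\bar a^2\Lambda^2/s .
\]
We have $\frac{\mathrm d}{\mathrm ds}u_s=R_s[Lu_s]$. By Jensen's inequality, $|\frac{\mathrm d}{\mathrm ds}u_s|\le\bar a\Lambda\sqrt{2N/s}$. Since $u_s\to\psi$ in $L^2$ as $s\to0$, integration over $(0,1)$ gives the second bound.
\end{proof}

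Let $\mathcal T(O)$ be the set of locally Lipschitz $f\in\mathcal B(O)$ with $\Delta f\in H^{1,2}_\loc(O)$. For $f,g\in\mathcal T(O)$ we have $\Gamma(f,g)\in H^{1,2}_\loc\cap L^\infty_\loc$, by $\mathrm B(K,N)$ and polarization. Hence $\mathcal T(O)$ is an algebra, closed under composition with smooth functions.

\begin{corollary}[Existence of good cut-off functions]\label{cor:cut}
Let $A\subset U$ be compact, put $\dist_A=\dist(\cdot,A)$, and suppose that $\{\dist_A\le2r\}$ is compact. Then there is $\rho\in\mathcal T(U)$ with $0\le\rho\le1$, $\rho=1$ near $A$, $\supp\rho\subset\{\dist_A<r\}$ and
\[
\Lip(\rho)^2+|\Delta\rho|\le C(N)(r^{-2}+K^-).
\]
\end{corollary}
\begin{proof}
Apply Proposition \ref{prop:res} with
\[
\psi=(1-\dist_A/r)_+,\qquad a=\frac{\min\{r,(2r-\dist_A)_+\}}{12\sqrt{N+K^-r^2}} .
\]
Then $\Gamma(u)\le2r^{-2}$ and $|u-\psi|\le\frac14$. On $\{\dist_A\le r\}$ the function $a$ is constant, so $|\Delta u|\le36(Nr^{-2}+K^-)$ there. By the SL, $u\in\mathcal T(O)$. Take $\rho=\chi(u)$, extended by zero, where $\chi:\R\to[0,1]$ is smooth, $\chi=0$ on $(-\infty,\frac13]$ and $\chi=1$ on $[\frac23,\infty)$.
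\end{proof}

\section{From the Bochner inequality to RCD}\label{sec:ext}
\subsection{Time change}
Let $w\in\mathcal T(O)$, and put $\m'=e^{2w}\m$, $\Gamma'=e^{-2w}\Gamma$ and $\Delta'=e^{-2w}\Delta$. Define $\Gamma_2'$ from these objects as before. The following is the inequality of \cite{St18,HSt}. We prove it from the local hypothesis alone, by the self-improvement method of Bakry and Savar\'e \cite{Sa}.

\begin{lemma}\label{lem:tc}
For $f\in\mathcal T(O)$ and $\beta=\Gamma'(w,f)$,
\begin{equation}\label{eq:tc}
\Gamma_2'(f)\ge\Big((Ke^{-2w}-\Delta'w)\Gamma'(f)+\frac{(\Delta'f+(N-2)\beta)^2}N-(N-2)\beta^2\Big)\m' .
\end{equation}
\end{lemma}
\begin{proof}
By $\mathrm B(K,N)$, the Riesz theorem and polarization, $\Gamma_2(g_1,g_2)$ is a signed Radon measure for $g_1,g_2\in\mathcal T(O)$. For constants $c_1,c_2$, apply $\mathrm B(K,N)$ to
\[
F=f-(f-c_1)(w-c_2)\in\mathcal T(O).
\]
Expanding by the Leibniz rule, as in \cite[Section 3]{Sa}, we obtain
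\[
\nu_0+\sum_{1\le i+j\le2}(f-c_1)^i(w-c_2)^j\nu_{ij}\ge0 .
\]
Here the $\nu_{ij}$ are Radon measures independent of $c_1,c_2$, and, with $b=\Gamma(w,f)$,
\[
\nu_0=\Gamma_2(f)+\Big(-2\Gamma(w,\Gamma(f))+2\Gamma(f)\Gamma(w)+2b^2-K\Gamma(f)-\frac{(\Delta f-2b)^2}N\Big)\m .
\]
Given $x\in O$ and $\ep>0$, choose $c_1=f(x)$ and $c_2=w(x)$. Since $f$ and $w$ are continuous, $\nu_0\ge-\ep\sum|\nu_{ij}|$ near $x$. As $x$ and $\ep$ are arbitrary, $\nu_0\ge0$.

The Leibniz rule also gives
\[
e^{2w}\Gamma_2'(f)=\Gamma_2(f)+\big(-2\Gamma(w,\Gamma(f))+2b\Delta f+(2\Gamma(w)-\Delta w)\Gamma(f)\big)\m .
\]
Combine this with $\nu_0\ge0$ and the identity
\[
\frac{(\Delta f-2b)^2}N+2b\Delta f-2b^2=\frac{(\Delta f+(N-2)b)^2}N-(N-2)b^2
\]
to get \eqref{eq:tc}.
\end{proof}

\subsection{The complete space}
\begin{proof}[Proof of Theorem \ref{thm:ext} (1) under condition (2)]
Take $\rho$ from Corollary \ref{cor:cut}. Let $Y$ be the component of $\{\rho>0\}$ containing $A$, and put $w=-\log\rho\in\mathcal T(Y)$. Let $\dist'$ be the length distance on $Y$ with length element $\rho^{-1}|\dot\gamma|$, and let $\m'=\rho^{-2}\m$. Then
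\begin{equation}\label{eq:w}
\Gamma'(w)=\Gamma(\rho),\qquad\Delta'w=\Gamma(\rho)-\rho\Delta\rho ,
\end{equation}
and both are bounded in absolute value by $C(N)\Theta$.

The function $w$ is Lipschitz for $\dist'$. So each $\dist'$-ball lies in a compact set $Y\cap\{\rho\ge c\}$. Hence $Y$ is proper, and the $\m'$-volume of its balls grows at most exponentially. Near $x\in Y$, the distance $\dist'$ is bi-Lipschitz to $\rho(x)^{-1}\dist$, with constant tending to $1$ as the neighborhood shrinks. It follows that the carr\'e du champ of $(Y,\dist',\m')$ is $\Gamma'$, that its Laplacian is $\Delta'$, and that it has the SL.

By completeness, $\Lip_c(Y)$ is dense in the Sobolev space of $Y$. Thus $(1-s\Delta')^{-1}$ is the operator $R_1$ of Section \ref{sec:cut} for $a=\sqrt s\,\rho1_Y$. Fix $s$ so small that Proposition \ref{prop:res} applies. Then $f=(1-s\Delta')^{-1}\psi$ is locally Lipschitz for each $\psi\in\Lip_c(Y)$. Hence $f\in\mathcal T(Y)$, and \eqref{eq:tc} holds for $f$.

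For $N'>N$ and real $X,X'$ we have
\begin{equation}\label{eq:cs}
\frac{X^2}N+\frac{X'^2}{N'-N}\ge\frac{(X+X')^2}{N'} .
\end{equation}
Use this with $X=\Delta'f+(N-2)\beta$ and $X'=-(N-2)\beta$. Note also that $\beta^2\le\Gamma'(w)\Gamma'(f)$. By \eqref{eq:tc} and \eqref{eq:w}, $f$ satisfies $\mathrm B(k,N')$ on $Y$, where
\begin{equation}\label{eq:k}
k=K\ \text{ on the interior of }\{\rho=1\},\qquad k=K'=-C(N,N')\Theta\le K\ \text{ elsewhere}.
\end{equation}
By Lemma \ref{lem:glob}, $Y$ satisfies $\BE(k,N')$. In particular it is an $\RCD(K',N')$ space.

For the last assertion of the theorem take $A=\bar B_{2r}(x)$. We have $\dist'\ge\dist$, and almost minimizing curves between points of $B_r(x)$ stay in $A$. So $\dist'=\dist$ on $B_r(x)$, which is also the $\dist'$-ball of radius $r$.
\end{proof}

\subsection{Adding a circle}
\begin{proof}[Proof of Theorem \ref{thm:ext} (2) under condition (2)]
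Put $v=(N-2)w$. The space $\hat Y=Y\times S$ is proper, and its volume grows at most exponentially. Near each point its distance is bi-Lipschitz, with constant arbitrarily close to $1$, to that of the product of $Y$ and a rescaled circle. This product is an RCD space and its Cheeger energy tensorizes \cite{AGS14b,AGS15}. Hence $\hat Y$ has the SL, and
\[
\hat\Gamma(f)=\Gamma'(f)+e^{2v}f_t^2,\qquad\hat\Delta=\Delta'+e^{2v}\partial_t^2 .
\]
For the same reason, finite sums $\psi=\sum\psi_j(x)e_j(t)$ are dense in $H^{1,2}(\hat Y)$, where $\psi_j\in\Lip_c(Y)$ and $(e_j)$ is the real Fourier basis of $S$.

For such $\psi$, separation of variables gives $f:=(1-\hat\Delta)^{-1}\psi=\sum f_je_j$. Each $f_j$ is bounded and solves $\Delta'f_j=(1+\lambda_je^{2v})f_j-\psi_j$, where $-e_j''=\lambda_je_j$. Since $Y$ is an RCD space, $f_j$ is locally Lipschitz, so $f_j\in\mathcal T(Y)$. Therefore $\hat\Gamma(f)\in H^{1,2}_\loc(\hat Y)$. With $T=e^{2v}f_{tt}$ and $\hat\m=\m'\otimes\mathrm dt$, the Leibniz rule gives
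\[
\hat\Gamma_2(f)=\Gamma_2'(f(\cdot,t))\otimes\mathrm dt+\Big(2\Gamma'(e^vf_t)+e^{2v}f_t^2\Delta'v+T^2-2T\,\Gamma'(v,f)\Big)\hat\m .
\]
Here $\Gamma'(v,f)=(N-2)\beta$. Insert \eqref{eq:tc}, and use \eqref{eq:cs} with $N'=N+1$, $X=\Delta'f+(N-2)\beta$ and $X'=T-(N-2)\beta$. We obtain
\[
\hat\Gamma_2(f)\ge\Big((K\rho^2-\Delta'w)\Gamma'(f)-(N-1)(N-2)\beta^2+(N-2)e^{2v}f_t^2\Delta'w+\frac{(\hat\Delta f)^2}{N+1}\Big)\hat\m .
\]
By \eqref{eq:w} and Lemma \ref{lem:glob}, $\hat Y$ is an $\RCD(-C(N)\Theta,N+1)$ space.

Now suppose $\m=\mathcal H^N$. By \cite{MN,KM,BrS}, almost all of $Y$ is covered by pieces that are $(1+\ep)$-bi-Lipschitz to subsets of some $\R^n$ and on which $\m\ll\mathcal H^n$. This forces $n=N$. Also, the product of an $\mathcal H^N$-null set with $S$ is $\mathcal H^{N+1}$-null. Computing in these charts and letting $\ep\to0$, we see that the Hausdorff measure of $\hat Y$ is $\rho^{-N}\rho^{N-2}\m\otimes\mathrm dt=\hat\m$.
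\end{proof}

\section{From optimal transport to the Bochner inequality}\label{sec:cd}
In this section $U$ is locally $\CD^*(K,N)$, and we prove condition (2) of Theorem \ref{thm:equiv}.

On small balls, \eqref{eq:cd} implies the unreduced condition with constants $(K-1,N)$, by a comparison of coefficients \cite{BS}. The doubling property and the Poincar\'e inequality of \cite{St06,Ra} then hold locally; see \cite{ANRV}. So $U$ is locally PI.

Next we check the SL. If $|\nabla f|\le1$, then by (P2) $f$ is locally Lipschitz and $\lip f\le1$ a.e. Let $\mu_0,\mu_1$ be the uniform measures on tiny balls around nearby points $x,y$. Letting $N'\to\infty$ in \eqref{eq:cd} shows that $\mu_s\ll\m$ for all $s$. Integrating $\lip f$ along the transport geodesics gives $|\int f\di\mu_0-\int f\di\mu_1|\le W_2(\mu_0,\mu_1)$. Shrinking the balls, we get $|f(x)-f(y)|\le\dist(x,y)$.

From now on $B$ is a small ball on which \eqref{eq:cd} holds, and (P1)--(P4) hold on a large relatively compact multiple of $B$.

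\subsection{First variation}
Put $p=2N/(N-1)$, and
\begin{align*}
c(\theta)&=-\partial_s\sigma^{(1-s)}_{K,N}(\theta)\big|_{s=0}=1-\frac{K\theta^2}{3N}+O(\theta^4),\\
e(\theta)&=\partial_s\sigma^{(s)}_{K,N}(\theta)\big|_{s=0}=1+\frac{K\theta^2}{6N}+O(\theta^4).
\end{align*}

\begin{lemma}\label{lem:fv}
Let $\mu_i=\varrho_i\m$, $i=0,1$, be probability measures with $\varrho_i=\zeta_i^p$ and $0\le\zeta_i\in\Lip_c(B)$. Let $\psi_0,\psi_1\in\Lip(\bar B)$ satisfy $\psi_0(x)+\psi_1(y)\le\dist(x,y)^2/2$, with equality on every optimal coupling. Then, for $q$ as in \eqref{eq:cd},
\begin{align}
\int\big(e\varrho_1(y)^{-1/N}-c\varrho_0(x)^{-1/N}\big)\di q&\le\frac1N\int\Gamma(\zeta_0^2,\psi_0),\label{eq:fv0}\\
\int\big(e\varrho_0(x)^{-1/N}-c\varrho_1(y)^{-1/N}\big)\di q&\le\frac1N\int\Gamma(\zeta_1^2,\psi_1),\label{eq:fv1}
\end{align}
where $c$ and $e$ are evaluated at $\dist(x,y)$.
\end{lemma}
\begin{proof}
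By symmetry it suffices to prove \eqref{eq:fv0}. Write $\zeta=\zeta_0$, and represent $(\mu_s)$ by an optimal plan $\pi$ on geodesics. For $\pi$-a.e.\ $\gamma$, of length $\theta$, the assumption on $\psi_0,\psi_1$ has two consequences. The ascending slope of $\psi_0$ at $\gamma_0$ is at most $\theta$, and
\[
\psi_0(\gamma_0)-\psi_0(\gamma_s)\ge(s-s^2/2)\theta^2\quad\text{for small }s .
\]
The ascending slope is an upper gradient \cite{AGS14a}. So (P2) gives $|\nabla\psi_0|(\gamma_0)=\theta$ and, for every rational $\ep$,
\[
\theta^2+\limsup_{s\to0}\ep\,\frac{\zeta(\gamma_0)-\zeta(\gamma_s)}s\le\theta\,|\nabla(\psi_0+\ep\zeta)|\le\theta^2+\ep\Gamma(\psi_0,\zeta)+\frac{\ep^2}2\Gamma(\zeta)
\]
at $\gamma_0$. Letting $\ep\to0$ from both sides, we get
\begin{equation}\label{eq:der}
\frac{\zeta(\gamma_s)-\zeta(\gamma_0)}s\to-\Gamma(\psi_0,\zeta)(\gamma_0).
\end{equation}

Put $\alpha=1-1/N=2/p$ and $z_s=(\zeta^2+s^2)^{1/2}$. By concavity, $\varrho_s^\alpha\le(1-\alpha)z_s^2+\alpha z_s^{2-p}\varrho_s$. Integrate this over $3B$ and use $\int z_s^{2-p}\di\mu_0\le\int\zeta^2$. The result is
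\[
\int\varrho_s^\alpha-\int\zeta^2\le s^2\m(3B)+\alpha\int\big(z_s(\gamma_s)^{2-p}-z_s(\gamma_0)^{2-p}\big)\di\pi .
\]
The numbers $z_s(\gamma_s)$ and $z_s(\gamma_0)$ are at least $s$ and differ by at most $Cs$, so they are comparable. The last integrand is therefore bounded by $Cs\,\zeta(\gamma_0)^{1-p}$, and $\zeta^{1-p}\in L^1(\mu_0)$. By \eqref{eq:der}, dominated convergence and $\alpha(p-2)=2/N$,
\[
\limsup_{s\to0}\frac1s\Big(\int\varrho_s^\alpha-\int\zeta^2\Big)\le\frac1N\int\Gamma(\zeta^2,\psi_0).
\]
Comparing with \eqref{eq:cd} for $N'=N$ gives \eqref{eq:fv0}.
\end{proof}

\subsection{The Laplacian of the Hopf--Lax transform}
Let $f$ have Lipschitz Laplacian $h$ on a large multiple of $B$. By (P3), $f$ is continuous, but we do not yet know that it is Lipschitz. Put
\[
Q_tf(x)=\min_{y\in\bar B}\Big(f(y)+\frac{\dist(x,y)^2}{2t}\Big),\qquad v_t=\frac{f-Q_tf}t\ge0 .
\]
Let $M_t(x)$ be the set of minimizers and $D_t(x)=\max_{y\in M_t(x)}\dist(x,y)$. Then $D_t\le C\sqrt t$. We take $x\in\frac12B$ and $t\le t_0$, with $t_0$ so small that $M_t(x)\subset\frac34B$ and the denominator below is close to $1$. Define
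\[
H_t(x)=N\max_{y,y'\in M_t(x)}\Big(c(\theta)-\frac{e(\theta)e(\theta')}{c(\theta')+th(y')/N}\Big),\qquad\theta=\dist(x,y),\quad\theta'=\dist(x,y').
\]
The graph of $M_t$ is closed, so $H_t$ is upper semicontinuous.

\begin{lemma}\label{lem:hl}
We have $t\Delta Q_tf\le H_t$ on $\frac12B$ in the weak sense.
\end{lemma}
\begin{proof}
Fix $t$, a point $x_0\in\frac12B$ and $\delta>0$. We claim that
\begin{equation}\label{eq:claim}
-t\int\Gamma(\zeta_0^2,Q_tf)\le(H_t(x_0)+\delta)\int\zeta_0^2
\end{equation}
for all Lipschitz $\zeta_0\ge0$ supported in a sufficiently small neighborhood of $x_0$.

The claim implies the lemma. Indeed, a Lipschitz $\varphi\ge0$ with compact support is the $H^{1,2}$-limit of $(\sqrt{\varphi+\ep}-\sqrt\ep)^2$. So a partition of unity gives $t\Delta Q_tf\le H$ for each continuous $H>H_t$, and we let $H\downarrow H_t$. To prove the claim, normalize $\zeta_0$ so that $\mu_0=\zeta_0^p\m$ is a probability measure.

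\textbf{Step 1}: \emph{A regular target measure.} For $\ep>0$, choose a Lipschitz function $F$ on $\bar B$ with
\[
|F-f|\le\ep,\qquad\|\nabla(F-f)\|_{L^2(B)}\le\ep^2 .
\]
To find it, take a Lipschitz $F_0$ with $|F_0-f|<\ep/2$, and truncate Lipschitz $H^{1,2}$-approximations of $f$ between $F_0\pm\ep/2$. We maximize
\[
\Phi(g)=\int Q_t(F+g)\di\mu_0-\frac\ep{p+1}\int_{\bar B}(g_+/\ep)^{p+1},\qquad g\in C(\bar B).
\]
Given $g$, put $l(y)=\max_{x\in\bar B}\big(Q_t(F+g)(x)-\dist(x,y)^2/2t\big)$. Then $l\le F+g$ and $Q_tl\ge Q_t(F+g)$, so replacing $g$ by $(l-F)_+$ does not decrease $\Phi$. Moreover $\Lip(l)\le\operatorname{diam}(B)/t$. On functions of this form $\Phi$ is coercive. By the Arzel\`a--Ascoli theorem there is a maximizer $g=(l-F)_+$.

Put $\zeta_1=g/\ep$ and $\mu_1=\zeta_1^p\m|_{\bar B}$. Let $M(x)$ be the set of minimizers in $Q_t(F+g)(x)$. Differentiating $\Phi(g+s\chi)$ at $s=0^+$ gives
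\[
\int\min_{y\in M(x)}\chi(y)\di\mu_0(x)\le\int\chi\di\mu_1\qquad\text{for all }\chi\in C(\bar B).
\]
Consider the probability measures on $\{(x,y):y\in M(x)\}$ with first marginal $\mu_0$. Their second marginals form a compact convex set. By measurable selection, the left side above is the minimum of $\int\chi\di\nu$ over $\nu$ in this set. By the Hahn--Banach theorem, $\mu_1$ belongs to it. Hence $\mu_1$ is a probability measure, and
\[
\psi_0=tQ_t(F+g),\qquad\psi_1=-t(F+g)
\]
is a Kantorovich pair for $(\mu_0,\mu_1)$. In particular, every optimal coupling is concentrated on $\{y\in M(x)\}$.

We have $\|g\|_{L^p}=\ep$, and $g$ is within $\ep$ of the equicontinuous family $(l-f)_+$. Therefore $g\to0$ uniformly as $\ep\to0$. So, if $\supp\zeta_0$ is close enough to $x_0$ and $\ep$ is small, optimal couplings are supported in any prescribed neighborhood of $\{x_0\}\times M_t(x_0)$. In particular $\zeta_1\in\Lip_c(B)$, and Lemma \ref{lem:fv} applies. We may also assume $\zeta_1\le1/\ep$.

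\textbf{Step 2}: \emph{Conclusion.} Since $g=\ep\zeta_1$, Young's inequality gives
\[
\int\Gamma(\zeta_1^2,F+g)=-\int h\zeta_1^2+2\int\zeta_1\big(\Gamma(\zeta_1,F-f)+\ep\Gamma(\zeta_1)\big)\ge-\int h\zeta_1^2-\frac{\ep^2}2 .
\]
We have $\int h\zeta_1^2=\int h(y)\varrho_1(y)^{-1/N}\di q$. So, for $t\le1$, \eqref{eq:fv1} yields
\[
\int e\varrho_0^{-1/N}\di q\le\int\big(c+th(y)/N\big)\varrho_1^{-1/N}\di q+\ep^2 .
\]
Let $\lambda>0$ be the minimum of $e/(c+th(y)/N)$ on $\supp q$. Combining the last inequality with \eqref{eq:fv0}, we get
\[
-\frac1N\int\Gamma(\zeta_0^2,\psi_0)\le\int(c-\lambda e)\varrho_0^{-1/N}\di q+\lambda\ep^2\le\max_{\supp q}(c-\lambda e)\int\zeta_0^2+\lambda\ep^2 .
\]
By the last paragraph of Step 1, we can arrange that $N\max_{\supp q}(c-\lambda e)\le H_t(x_0)+\delta$. As $\ep\to0$, $\psi_0\to tQ_tf$ uniformly with bounded Lipschitz constants, hence weakly in $H^{1,2}(B)$. This proves \eqref{eq:claim}.
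\end{proof}

\subsection{The Bochner inequality}
\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem \ref{thm:equiv}]
By Lemma \ref{lem:red}, it suffices to show that $f$ as above satisfies $\mathrm B(K,N)$. Lemma \ref{lem:hl} gives $\Delta v_t\ge(th-H_t)/t^2$. Expanding $c$ and $e$ and using $D_t^2\le Ct$, we obtain on $\frac12B$
\begin{equation}\label{eq:vt}
\Delta v_t\ge\min_{y,y'\in M_t(x)}\Big(\frac{h(x)-h(y')}t+\frac{h(y')^2}N+K\frac{\theta^2+\theta'^2}{2t^2}\Big)-Ct\Big(1+\frac{D_t^2}{t^2}\Big).
\end{equation}

\textbf{Step 1}: \emph{$f$ is locally Lipschitz.} For $y\in M_t(x)$ at distance $\theta$ from $x$, we have
\[
2tv_{2t}(x)\ge f(x)-f(y)-\frac{\theta^2}{4t}\ge\frac{\theta^2}{4t}.
\]
So $D_t^2/t^2\le8v_{2t}$, and \eqref{eq:vt} gives $\Delta v_t\ge-C(1+v_{2t})$.

Let $\mathcal M$ be the local maximal function of $1+\Gamma(f)$. Apply (P3) to the positive and negative parts of $f$ minus its mean, and use the Poincar\'e inequality. This gives $|f(x)-f(y)|\le C\dist(x,y)\mathcal M(x)^{1/2}$ for $y$ near $x$. Hence $v_t\le C\mathcal M$. By (P1), $\int_{\frac12B}v_t^{1/2}$ is bounded independently of $t$.

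Let $b(z)$ be the radius of $\frac12B$ minus the distance from $z$ to its center, and put $S(t)=\sup_{\frac12B}b^{2\kappa}v_t<\infty$. Apply (P3) with exponent $\frac12$ on the ball of radius $\ep b(z)$ about $z$, where $\ep\le\frac12$. Together with (P1) this gives
\[
S(t)\le C\ep^{-2\kappa}+C\ep^2S(2t)\qquad(t\le t_0).
\]
Choose $\ep$ with $C\ep^2\le\frac12$. Since $S$ is bounded on $[t_0,2t_0]$, it is bounded on $(0,t_0]$. Thus $f(x)-f(y)\le Ct+\dist(x,y)^2/2t$ on $\frac14B$. Taking $t=\dist(x,y)$ shows that $f$ is Lipschitz near the center of $B$, which was arbitrary.

\textbf{Step 2}: \emph{The limit $t\to0$.} Now $v_t$ and $D_t/t$ are bounded, and $\Delta v_t\ge-C$. By the Caccioppoli inequality, $v_t$ is bounded in $H^{1,2}_\loc(\frac12B)$.

For any Lipschitz $g$, the definition of $Q_t$ and (P2) give
\begin{equation}\label{eq:up}
\limsup_{t\to0}\frac{g-Q_tg}t\le\frac12(\lip g)^2=\frac12\Gamma(g)\quad\text{a.e.}
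\end{equation}
On the other hand, the Hamilton--Jacobi inequality for $Q_t$ \cite[Section 3]{AGS14a} gives $v_t\ge\frac1{2t}\int_0^t\Gamma(Q_sf)\di s$. By lower semicontinuity of the energy, $\liminf_{t\to0}\int\varphi v_t\ge\frac12\int\varphi\Gamma(f)$ for $0\le\varphi\in\Lip_c(\frac12B)$. Together with \eqref{eq:up}, this shows that $v_t\to\frac12\Gamma(f)$ in $L^1_\loc$. The convergence is also weak in $H^{1,2}_\loc$, and a.e.\ along a sequence $t_i\to0$. In particular $\Gamma(f)\in H^{1,2}_\loc$.

For Lipschitz $g$, $\ep\in\R$ and $y\in M_t(x)$ we have
\[
\frac{(f+\ep g)(x)-Q_t(f+\ep g)(x)}t\ge v_t(x)+\ep\,\frac{g(x)-g(y)}t .
\]
Apply \eqref{eq:up} to $f+\ep g$ for rational $\ep$, and let $\ep\to0$ from both sides. For a.e.\ $x$ we get
\[
\frac{g(x)-g(y)}{t_i}\to\Gamma(f,g)(x),\quad\text{uniformly in }y\in M_{t_i}(x).
\]
Use this with $g=h$ and with $g=f$. The second choice gives $\dist(x,y)^2/t_i^2\to\Gamma(f)(x)$. So the right side of \eqref{eq:vt} converges boundedly a.e.\ to $\Gamma(f,h)+h^2/N+K\Gamma(f)$. Passing to the limit in \eqref{eq:vt} gives $\mathrm B(K,N)$ for $f$.
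\end{proof}

\section{Locally BE spaces}\label{sec:hs}
The issue here is to produce enough test functions for \eqref{eq:be}. We use solutions of a semilinear equation that vanish on an open set. They play the role of the obstacle problem in Caffarelli's approach to mean value inequalities \cite{Ca}.

\begin{proof}[Proof of $(3)\Rightarrow(2)$ in Theorem \ref{thm:equiv}]
Call $\varphi$ \emph{admissible} if it is a test function for \eqref{eq:be}. In this proof $\Delta_0$ is the Dirichlet Laplacian of $U$, and $J_s=(1-s\Delta_0)^{-1}$.

\textbf{Step 1}: \emph{\eqref{eq:be} holds for all $f\in D_\loc(\Delta,O)$ with $\Delta f\in H^{1,2}_\loc(O)$ and all admissible $\varphi$ supported in $O$.}

Let $\Psi$ be an even Schwartz function with $\Psi(0)=1$ and Fourier transform supported in $[-1,1]$. Put $T_s=\Psi(s\sqrt{-\Delta_0})$. This operator maps $L^2$ into $D(\Delta_0^2)$ and tends strongly to the identity of $H^{1,2}_0(U)$. By finite propagation speed \cite{Si}, it enlarges supports by at most $s$.

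Choose $\chi\in\Lip_c(O)$ equal to $1$ near $\supp\varphi$. For small $s$, duality gives $\Delta T_s(\chi f)=T_s(\chi\Delta f)$ near $\supp\varphi$. Apply \eqref{eq:be} to $T_s(\chi f)$ and let $s\to0$.

\textbf{Step 2}: \emph{If in addition $|\nabla\Delta f|\le C(1+|\nabla f|)$ locally, then $f$ is locally Lipschitz.}

Put $G=1+\Gamma(f)$. By Step 1, near a given point there is $\lambda\ge0$ such that
\begin{equation}\label{eq:vw}
\int G(\Delta\varphi+\lambda\varphi)\ge0\qquad\text{for all admissible }\varphi .
\end{equation}
By (P4), we can choose a ball $B=B_R(x)$ about this point on which $-\Delta-\lambda$ is coercive. Put $\vartheta(s)=\min\{\sqrt s,1\}$. Let $g\ge0$ be bounded and supported in $\frac14B$, with $\int g\le\ep_0$. Minimizing the associated convex functional gives $0\le\varphi\in H^{1,2}_0(B)$ with
\[
\Delta\varphi+\lambda\varphi=\vartheta(\varphi)-g .
\]
By (P3), $\varphi$ and $\Delta\varphi$ are locally bounded in $B$. Let $z_0\in H^{1,2}_0(B)$ solve $(-\Delta-\lambda)z_0=1$. It is nonnegative and bounded on $\frac14B$, so $\int\varphi\le\int z_0g\le C\ep_0$.

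Take $z$ with $R/2\le\dist(x,z)\le3R/4$, and put $B'=B_{R/8}(z)$ and $S(s)=\sup_{sB'}\varphi$. By (P3), $S(1)\le C\ep_0\le1$ for small $\ep_0$. On $B'$ we then have $\Delta\varphi=\sqrt\varphi-\lambda\varphi$. Testing with $\eta^2\varphi$, where $\eta\in\Lip_c(B')$, gives
\[
\int\eta^2\varphi^{3/2}\le\int(\Gamma(\eta)+\lambda\eta^2)\varphi^2 .
\]
Combine this with (P1) and with (P3) for the exponent $\frac32$. For some $\kappa'>0$ we get
\[
S(s)\le C(s'-s)^{-\kappa'}S(s')^{4/3}\qquad(\tfrac12\le s<s'\le1).
\]
Iterating along $s_j=\frac12+2^{-j-1}$ gives $S(\frac12)=0$, provided $\ep_0$ is small. The choice of $\ep_0$ does not depend on $g$ or $z$.

Thus $\varphi$ vanishes on an annulus, and $\varphi1_{\frac12B}$ is admissible. By \eqref{eq:vw}, $\int Gg\le\int_BG$. Since $g$ is arbitrary, $G\le\ep_0^{-1}\int_BG$ a.e.\ on $\frac14B$. Step 2 follows from the SL.

\textbf{Step 3}: \emph{Cut-off functions.}

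For $\psi\in\Lip_c(U)$, the function $J_s\psi$ is bounded and has bounded Laplacian. It is locally Lipschitz by Step 2. We claim that $J_s\psi\to\psi$ locally uniformly. On a ball where $\psi\le c$, the function $(J_s\psi-c)_+$ is subharmonic and tends to $0$ in $L^2$. By (P3) it tends to $0$ uniformly on the half ball. The same applies to $-\psi$, which proves the claim.

Composing $J_s\psi$ with a smooth function, as in Corollary \ref{cor:cut}, we obtain Lipschitz admissible functions $\rho$ that equal $1$ on a given compact set and are supported in a given neighborhood of it.

\textbf{Step 4}: \emph{Conclusion.}

Let $f$ have Lipschitz Laplacian on $O$. By Step 2, $G=\Gamma(f)$ is locally bounded. Take $\rho$ as in Step 3, supported in $O$. For $\zeta=J_s\psi$ with $0\le\psi\in\Lip_c(U)$, the function $\rho\zeta$ is admissible. Step 1 and the Leibniz rule give
\[
-\int\rho G\,\Delta\zeta\le C\|\zeta\|_{H^{1,2}},
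\]
with $C$ independent of $s$ and $\psi$. By approximation in $L^2$, this also holds for $\zeta=J_s(\rho G)$. In that case the left side is at least $\int\Gamma(\zeta)$. So $J_s(\rho G)$ is bounded in $H^{1,2}$, and $G\in H^{1,2}_\loc(O)$.

Given $0\le\varphi\in\Lip_c(O)$, take $\rho=1$ on $\supp\varphi$. Use $\rho J_s\varphi$ in Step 1, integrate by parts and let $s\to0$. This gives $\mathrm B(K,N)$ for $f$, and Lemma \ref{lem:red} finishes the proof.
\end{proof}

\section{Proofs of the remaining statements}\label{sec:end}
\begin{proof}[Proof of $(2)\Rightarrow(3)$ in Theorem \ref{thm:equiv}]
By Section \ref{sec:ext}, $U$ is locally PI. Let $f,\varphi$ be as in \eqref{eq:be}, and construct $Y$ from a set $A$ containing $\supp\varphi$ in its interior. Then $\varphi$ is Lipschitz. After multiplication by a cut-off function from Corollary \ref{cor:cut}, we may assume that $f$ lies in the domain of the Laplacian of $Y$. Approximate $f$ in the graph norm by bounded functions $f_j$ with bounded Laplacian. By $\mathrm B(K,N)$,
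\[
\int\Big(\frac12\Gamma(f_j)\Delta\varphi+\Delta f_j\,\Gamma(f_j,\varphi)+(\Delta f_j)^2\varphi\Big)\ge\int\varphi\Big(\frac{(\Delta f_j)^2}N+K\Gamma(f_j)\Big).
\]
Let $j\to\infty$ and integrate by parts to get \eqref{eq:be}.
\end{proof}

For the last implication we use a theorem of Sturm \cite[Section 3]{St20}. Suppose that an RCD space satisfies $\BE(k,N')$ with $k$ bounded and lower semicontinuous. Then any two measures in $\mathcal P_2$ of finite entropy are joined by a $W_2$-geodesic, given by a plan $\pi$, along which the Boltzmann entropy $E(s)$ satisfies
\begin{equation}\label{eq:st}
E'(1^-)-E'(0^+)\ge\int_0^1\!\!\int k(\gamma_s)|\dot\gamma|^2\di\pi\di s+\frac{(E(1)-E(0))^2}{N'} .
\end{equation}

\begin{proof}[Proof of $(2)\Rightarrow(1)$ in Theorem \ref{thm:equiv}]
Fix $x\in U$. Choose $r$ so small that $\bar B_{4r}(x)$ is compact and $Kr^2<N$, and construct $Y$ from $A=\bar B_{2r}(x)$. For every $N'>N$, the space $Y$ satisfies $\BE(k,N')$ with the lower semicontinuous function $k$ of \eqref{eq:k}.

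Let $\mu_0,\mu_1\ll\m$ be supported in $\bar B_{r/4}(x)$. In $Y$ they are joined by a unique optimal plan $\pi$ on geodesics, and each evaluation map is injective on a set of full $\pi$-measure \cite{GRS}. These geodesics stay in $B_r(x)$. So they are geodesics of $U$, and $k=K$ along them.

Let $\mathcal G$ be a set of geodesics with $\pi(\mathcal G)>0$ on which $\varrho_0(\gamma_0)$ and $\varrho_1(\gamma_1)$ are bounded. Let $E$ be the entropy along $\pi|_{\mathcal G}/\pi(\mathcal G)$, and let $W$ be the $W_2$-length of this curve. Then $E$ is continuous and semiconvex. In particular, exhausting $\pi$ by such sets shows that $\mu_s\ll\m$. By uniqueness, \eqref{eq:st} applies to every subsegment, so $E''\ge KW^2+(E')^2/N'$ in the sense of distributions. Hence
\[
e^{-E(s)/N'}\ge\sigma^{(1-s)}_{K,N'}(W)e^{-E(0)/N'}+\sigma^{(s)}_{K,N'}(W)e^{-E(1)/N'} .
\]
By injectivity, $E(s)+\log\pi(\mathcal G)$ is the mean of $\log\varrho_s(\gamma_s)$ over $\mathcal G$. As in \cite{EKS}, we now take sets $\mathcal G$ on which $\varrho_0(\gamma_0)$, $\varrho_s(\gamma_s)$, $\varrho_1(\gamma_1)$ and $|\dot\gamma|$ are almost constant. This gives, for $\pi$-a.e.\ $\gamma$,
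\[
\varrho_s(\gamma_s)^{-1/N'}\ge\sigma^{(1-s)}_{K,N'}(|\dot\gamma|)\varrho_0(\gamma_0)^{-1/N'}+\sigma^{(s)}_{K,N'}(|\dot\gamma|)\varrho_1(\gamma_1)^{-1/N'} .
\]
The case $N'=N$ follows by continuity. Integration with respect to $\pi$ gives \eqref{eq:cd}.
\end{proof}
This completes the proofs of Theorems \ref{thm:equiv} and \ref{thm:ext}.

\begin{proof}[Proof of Corollary \ref{cor:str}]
Every point has a neighborhood isometric to a ball in a space that is RCD with dimension bound $N'$ for all $N'>N$. So (1) and (2) hold locally by \cite{MN,KM,BrS}, with $n\le N$. The integer $n$ is locally constant, hence constant. Branching can be detected in any neighborhood of the branch point, so \cite{De} excludes it. Finally, by \cite{Wa}, sufficiently small loops near a point of an RCD space are contractible within any prescribed ball about that point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ltg}]
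The space $U$ is proper, and it satisfies $\BE(K,N)$ by Lemma \ref{lem:glob}. For every $r\ge1$, Theorem \ref{thm:ext} identifies $B_r(x)$ with a ball in an $\RCD(-C(N)(1+K^-),N+1)$ space. The Bishop--Gromov inequality gives $\m(B_r(x))\le Ce^{Cr}$ with $C$ independent of $r$. Together with the SL, this shows that $U$ is an $\RCD(K,N)$ space.
\end{proof}

\section{Discussion and open problems}\label{sec:open}
\begin{question}
If $U$ has the local bound $(K,N)$, does each point have a neighborhood isometric to an open subset of a complete $\RCD(K,N)$ space, with the same constants?
\end{question}
This is the part of \cite[Question 7.1]{HS} that remains open. A time change alone cannot give it when $K=0$. The inequality \eqref{eq:tc} would then require $w$ to be superharmonic, while $w$ attains its minimum near $A$.

\begin{question}
Can the assumption that $U$ is locally PI be dropped from condition (3) of Theorem \ref{thm:equiv}?
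\end{question}
We used it to construct test functions for \eqref{eq:be}. Without it, we do not know that any nonzero test function exists.

\begin{question}
Is there an extension theorem for $N=\infty$?
\end{question}
Both Proposition \ref{prop:res} and Lemma \ref{lem:tc} depend on the term $(\Delta f)^2/N$.

\begin{thebibliography}{99}\small
\bibitem{AGS14a} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below}, Invent. Math. 195 (2014).
\bibitem{AGS14b} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014).
\bibitem{AGS15} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds}, Ann. Probab. 43 (2015).
\bibitem{AMS16} L. Ambrosio, A. Mondino, G. Savar\'e, \emph{On the Bakry--\'Emery condition, the gradient estimates and the local-to-global property of $\RCD^*(K,N)$ metric measure spaces}, J. Geom. Anal. 26 (2016).
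\bibitem{AMS19} L. Ambrosio, A. Mondino, G. Savar\'e, \emph{Nonlinear diffusion equations and curvature conditions in metric measure spaces}, Mem. Amer. Math. Soc. 262 (2019).
\bibitem{ANRV} L. Ambrosio, F. Nobili, F. Renzi, F. Vitillaro, \emph{Stability of local Riemannian Ricci curvature lower bounds}, arXiv:2607.27008.
\bibitem{BS} K. Bacher, K.-T. Sturm, \emph{Localization and tensorization properties of the curvature-dimension condition for metric measure spaces}, J. Funct. Anal. 259 (2010).
\bibitem{BL} D. Bakry, M. Ledoux, \emph{A logarithmic Sobolev form of the Li--Yau parabolic inequality}, Rev. Mat. Iberoam. 22 (2006).
\bibitem{BM} M. Biroli, U. Mosco, \emph{A Saint-Venant type principle for Dirichlet forms on discontinuous media}, Ann. Mat. Pura Appl. 169 (1995).
\bibitem{BB} A. Bj\"orn, J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS (2011); \emph{Local and semilocal Poincar\'e inequalities on metric spaces}, J. Math. Pures Appl. 119 (2018).
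\bibitem{BrS} E. Bru\`e, D. Semola, \emph{Constancy of the dimension for $\RCD(K,N)$ spaces via regularity of Lagrangian flows}, Comm. Pure Appl. Math. 73 (2020).
\bibitem{Ca} L. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. 4 (1998).
\bibitem{CMT} G. Carron, I. Mondello, D. Tewodrose, \emph{Kato meets Bakry--\'Emery}, arXiv:2305.07428.
\bibitem{CM} F. Cavalletti, E. Milman, \emph{The globalization theorem for the curvature-dimension condition}, Invent. Math. 226 (2021).
\bibitem{Ch} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999).
\bibitem{De} Q. Deng, \emph{H\"older continuity of tangent cones in $\RCD(K,N)$ spaces and applications to nonbranching}, Geom. Topol. 29 (2025).
\bibitem{DG} G. De Philippis, N. Gigli, \emph{Non-collapsed spaces with Ricci curvature bounded from below}, J. \'Ec. polytech. Math. 5 (2018).
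\bibitem{EKS} M. Erbar, K. Kuwada, K.-T. Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. 201 (2015).
\bibitem{GRS} N. Gigli, T. Rajala, K.-T. Sturm, \emph{Optimal maps and exponentiation on finite-dimensional spaces with Ricci curvature bounded from below}, J. Geom. Anal. 26 (2016).
\bibitem{HSt} B.-X. Han, K.-T. Sturm, \emph{Curvature-dimension conditions under time change}, Ann. Mat. Pura Appl. 201 (2022).
\bibitem{Ho} R. Hochard, \emph{Short-time existence of the Ricci flow on complete, non-collapsed $3$-manifolds with Ricci curvature bounded from below}, arXiv:1603.08726.
\bibitem{HS} S. Honda, S. Sun, \emph{From almost smooth spaces to RCD spaces}, arXiv:2502.20998.
\bibitem{Ji} R. Jiang, \emph{Cheeger-harmonic functions in metric measure spaces revisited}, J. Funct. Anal. 266 (2014).
\bibitem{JKO} R. Jordan, D. Kinderlehrer, F. Otto, \emph{The variational formulation of the Fokker--Planck equation}, SIAM J. Math. Anal. 29 (1998).
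\bibitem{KM} M. Kell, A. Mondino, \emph{On the volume measure of non-smooth spaces with Ricci curvature bounded below}, Ann. Sc. Norm. Super. Pisa 18 (2018).
\bibitem{Lo} J. Lott, \emph{Some geometric properties of the Bakry--\'Emery--Ricci tensor}, Comment. Math. Helv. 78 (2003).
\bibitem{MN} A. Mondino, A. Naber, \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. 21 (2019).
\bibitem{MS} A. Mondino, D. Semola, \emph{Weak Laplacian bounds and minimal boundaries in non-smooth spaces with Ricci curvature lower bounds}, Mem. Amer. Math. Soc. (2025).
\bibitem{Pi} M. Picerni, \emph{On the volume growth assumption in the Eulerian definition of RCD spaces}, arXiv:2611.22383.
\bibitem{Ra} T. Rajala, \emph{Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm}, J. Funct. Anal. 263 (2012).
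\bibitem{Sa} G. Savar\'e, \emph{Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014).
\bibitem{Si} A. Sikora, \emph{Riesz transform, Gaussian bounds and the method of wave equation}, Math. Z. 247 (2004).
\bibitem{St06} K.-T. Sturm, \emph{On the geometry of metric measure spaces II}, Acta Math. 196 (2006).
\bibitem{St18} K.-T. Sturm, \emph{Ricci tensor for diffusion operators and curvature-dimension inequalities under conformal transformations and time changes}, J. Funct. Anal. 275 (2018).
\bibitem{St20} K.-T. Sturm, \emph{Distribution-valued Ricci bounds for metric measure spaces, singular time changes, and gradient estimates for Neumann heat flows}, Geom. Funct. Anal. 30 (2020).
\bibitem{Wa} J. Wang, \emph{$\RCD^*(K,N)$ spaces are semi-locally simply connected}, J. Reine Angew. Math. 806 (2024).
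\bibitem{ZZ} H.-C. Zhang, X.-P. Zhu, \emph{Yau's gradient estimates on Alexandrov spaces}, J. Differential Geom. 91 (2012).
\end{thebibliography}
\end{document}
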